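\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\rp}{\mathrm{p}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\qedsymbol}{$\blacksquare$}

\title{\bf THE SMALLEST BALLS OF STABLE TREES:\\ A SHORT PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stable tree of index $\gamma\in(1,2]$ is a random compact metric space that carries a natural mass measure. Duquesne and Wang proved that the least mass of a ball of radius $r$ has order $r^{\frac{\gamma}{\gamma-1}}(\log 1/r)^{-\frac{1}{\gamma-1}}$ as $r\to0$. We give a short proof of their theorem. It relies on the spinal decomposition at a typical point, on two elementary bounds for sums of independent variables, and on a deterministic lemma that passes from most balls to all balls. As a complement, we show that the ratio of the least mass to this gauge function converges, and we find the limit.
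\end{abstract}

\section{Introduction}

Stable trees describe the genealogy of continuous state branching processes with a stable branching mechanism. They belong to the family of L\'evy trees of Le Gall and Le Jan \cite{LGLJ}, whose theory was developed by Duquesne and Le Gall \cite{DuLG,DuLG2}, and they include the continuum random tree of Aldous \cite{Al}. The mass of small balls around a typical point is studied in Duquesne and Le Gall \cite{DuLG3} and in Duquesne \cite{Du9,Du10}. For exceptionally heavy balls, see Croydon \cite{Cr} and Balan\c{c}a \cite{Ba}. This note is about the lightest balls, whose order of magnitude was found by Duquesne and Wang \cite{DW}.

We start with the definitions. Throughout, we fix $\gamma\in(1,2]$ and we write
$$\beta=\frac{\gamma}{\gamma-1}\in[2,\infty),\qquad\text{so that}\quad \beta-1=\frac1{\gamma-1}.$$
Under $\bP$, let $X$ be a L\'evy process without negative jumps such that $\bE[e^{-\lambda X_t}]=e^{t\lambda^\gamma}$, and let $H$ be its \emph{height process} (\cite{DuLG}, Chapter 1). The process $H$ is continuous and nonnegative. Its excursions away from $0$, indexed by the local time $-\inf_{[0,t]}X$, form a Poisson point process whose characteristic measure is denoted by $\bN$. Under $\bN$, the path $H$ has a lifetime $\zeta\in(0,\infty)$ and a total height $\Gamma=\max H\in(0,\infty)$, and $H_0=H_\zeta=0$. For $s,t\in[0,\zeta]$, put
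$$b(s,t)=\min_{[s\wedge t,\,s\vee t]}H\qquad\text{and}\qquad d(s,t)=H_s+H_t-2b(s,t).$$
The \emph{$\gamma$-stable tree} $(\cT,d)$ is obtained from $[0,\zeta]$ by identifying times at $d$-distance zero. The projection $\rp:[0,\zeta]\to\cT$ is continuous. The \emph{root} is $\rho=\rp(0)$, so that $d(\rho,\rp(t))=H_t$. The \emph{mass measure} $\bm$ is the image of Lebesgue measure under $\rp$. Since $\rp$ is continuous and onto, every open ball $B(\sigma,r)$ with $r>0$ has positive mass. We compare the two functions
$$\mu(r)=\inf_{\sigma\in\cT}\bm\big(B(\sigma,r)\big)\qquad\text{and}\qquad f_\gamma(r)=\frac{r^{\frac{\gamma}{\gamma-1}}}{(\log1/r)^{\frac1{\gamma-1}}},\qquad r\in(0,1).$$
Our purpose is to give a short proof of the following result, which is Theorem 1.2 in \cite{DW}.

\begin{theorem}[Duquesne and Wang]\label{main}
For every $\gamma\in(1,2]$, there are constants $k_\gamma,K_\gamma\in(0,\infty)$ such that $\bN$-a.e.
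$$k_\gamma\le\liminf_{r\to0}\frac{\mu(r)}{f_\gamma(r)}\le\limsup_{r\to0}\frac{\mu(r)}{f_\gamma(r)}\le K_\gamma.$$
\end{theorem}

When $\gamma=2$, Croydon \cite{Cr} had deduced a lower bound of this order from L\'evy's modulus of continuity, and had conjectured that it was sharp. The proof in \cite{DW} compares balls with truncated subtrees rooted at dyadic levels, and it counts these subtrees by means of local times and the branching property. The lower tail of their mass is obtained from the asymptotic analysis of a nonlinear differential equation and from de Bruijn's Tauberian theorem.

We need none of these steps. The mass grafted along the ancestral line of a typical point is a subordinator. Cut a segment of this line into $n$ pieces of length $e^{-n}$. Each piece typically carries a mass of order $e^{-\beta n}$, and the probability that the total is at most a constant times $ne^{-\beta n}$ is exponential in $n$. This accounts for the gauge function, because $f_\gamma(ne^{-n})\sim ne^{-\beta n}$. Two first moment bounds then show that the centres of light balls form a set of very small mass, and that tall light subtrees are plentiful. The second fact gives the upper bound. The first one gives the lower bound through a deterministic remark: a light ball forces a slightly smaller concentric ball to be lighter still, and by iteration we would reach a ball of mass zero.

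The spinal decomposition that we use is due to Duquesne and Le Gall \cite{DuLG2}, and to Bismut \cite{Bi} in the Brownian case. It is the usual tool for densities at typical points, and it serves this purpose in \cite{Du9,Du10,DW}. The idea that one exceptional ball produces a set of exceptional centres of positive measure appears in Section 4 of \cite{Cr}, where it is applied to heavy balls with the help of the modulus of continuity. Our iteration makes such a modulus unnecessary; it is in the spirit of the lemma of Garsia, Rodemich and Rumsey \cite{GRR}.

With some more work, the same lemmas give the exact constant, which we have not found in the literature.

\begin{theorem}\label{sharp}
For every $\gamma\in(1,2]$, $\bN$-a.e.
$$\lim_{r\to0}\frac{\mu(r)}{f_\gamma(r)}=(\gamma-1)\Big(\frac{\gamma-1}{\gamma}\Big)^{\frac1{\gamma-1}}.$$
\end{theorem}

In Section \ref{prelim} we state the facts that we quote and we prove three lemmas on balls. Section \ref{tails} contains the bounds on subordinators, and the theorems are proved in Section \ref{proofs}. Sections \ref{rate} and \ref{sharpsec} only concern Theorem \ref{sharp}, and they play no part in the proof of Theorem \ref{main}.

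\section{Preliminaries and basic results.}\label{prelim}

\subsection{Known facts on the height process.}

\paragraph{Lifetime and scaling.}
We use the following standard properties of $\bN$ (see \cite{DuLG}, Chapter 1; the last one comes from the self-similarity of $X$). For $\lambda,\eta>0$ and for measurable $F\ge0$,
\begin{equation}\label{basic}
\bN\big(1-e^{-\lambda\zeta}\big)=\lambda^{1/\gamma},\qquad \bN(\Gamma\ge1)<\infty,\qquad \bN\big(F(\eta\Gamma,\eta^\beta\zeta)\big)=\eta^{\beta-1}\,\bN\big(F(\Gamma,\zeta)\big).
\end{equation}

\paragraph{Spinal decomposition.}
Let $t\in(0,\zeta)$, and let $(u_j,w_j)$, $j\in\cJ_t$, be the connected components of the open set $\{s\in[0,\zeta]:H_s>b(s,t)\}$. They code the subtrees grafted on the ancestral line of $\rp(t)$. On $[u_j,w_j]$, the function $b(\cdot,t)$ is constant, with value $H_{u_j}=H_{w_j}$. For each subtree we record its distance to $\rp(t)$, its height and its mass:
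$$a_j=H_t-H_{u_j},\qquad \Gamma_j=\max_{[u_j,w_j]}H-H_{u_j},\qquad \zeta_j=w_j-u_j,\qquad \cN_t=\sum_{j\in\cJ_t}\delta_{(a_j,\Gamma_j,\zeta_j)}.$$
Under $\bP$, let $U$ be a subordinator with $\bE[e^{-\lambda U_a}]=\exp(-\gamma a\lambda^{\gamma-1})$. In particular, $U_a>0$ a.s.\ for $a>0$. Given $U$, let $\cN^*=\sum_j\delta_{(a^*_j,\Gamma^*_j,\zeta^*_j)}$ be a Poisson point measure with intensity $dU_a\otimes\bN((\Gamma,\zeta)\in\cdot\,)$. Let $\cN^*_a$ consist of the atoms with $a^*_j\le a$. Lemma 3.4 in \cite{DuLG2}, in which we only retain the height and the lifetime of each excursion, states that for measurable $F\ge0$,
\begin{equation}\label{spine}
\bN\Big(\int_0^\zeta F(H_t,\cN_t)\,dt\Big)=\int_0^\infty\bE\big[F(a,\cN^*_a)\big]\,da.
\end{equation}

\paragraph{The mass along the spine.}
For $r\ge0$ and $h\in(0,\infty]$, define
$$S^h_r=\sum_j\zeta^*_j\,\un_{\{a^*_j\le r,\ \Gamma^*_j<h\}}\qquad\text{and}\qquad S_r=S_r^\infty.$$
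Conditioning on $U$, we see that $r\mapsto S^h_r$ is a subordinator, with
\begin{equation}\label{laplace}
\bE\big[e^{-\lambda S^h_r}\big]=\exp\Big(-\gamma r\,\bN\big(1-e^{-\lambda\zeta};\,\Gamma<h\big)^{\gamma-1}\Big).
\end{equation}
By (\ref{basic}), it follows that $\bE[e^{-\lambda S_r}]=\exp(-\gamma r\lambda^{1/\beta})$, so $S_r$ is finite, and that
\begin{equation}\label{scale}
S^{\eta h}_{\eta r}\overset{\rm(law)}{=}\eta^\beta S^h_r,\qquad\eta>0.
\end{equation}
Finally, the ancestral line itself has no mass:
\begin{equation}\label{total}
\text{$\bN$-a.e., for almost every $t\in(0,\zeta)$,}\qquad\sum_{j\in\cJ_t}\zeta_j=\zeta.
\end{equation}
Indeed, $\sum\zeta_j\le\zeta$, while $\bN(\int_0^\zeta e^{-\sum\zeta_j}dt)=\int_0^\infty e^{-\gamma a}da=1/\gamma=\bN(\zeta e^{-\zeta})$ by (\ref{spine}) and (\ref{basic}).

\subsection{Light balls and light subtrees.}

For $r,y>0$, consider the set
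$$A(r,y)=\big\{\sigma\in\cT:\ \rho\notin B(\sigma,r)\ \text{ and }\ \bm(B(\sigma,r))\le y\big\}.$$
The first lemma says that if such sets are small enough at all scales, then they become empty when the radius is increased.

\begin{lemma}\label{shrink}
Let $(\delta_i)_{i\ge0}$ and $(z_i)_{i\ge0}$ be positive sequences such that $z_i\to0$ and
$$\bm\big(A(\delta_i,z_i)\big)\le z_{i+1}\qquad\text{for all }i\ge0.$$
Then $A(R,z_0)=\emptyset$ for every $R>\sum_i\delta_i$.
\end{lemma}

\begin{proof}
Put $R_0=R$ and $R_{i+1}=R_i-\delta_i$. Suppose that $\sigma\in A(R_i,z_i)$. For every $\sigma'\in B(\sigma,R_{i+1})$, the ball $B(\sigma',\delta_i)$ lies in $B(\sigma,R_i)$, so it avoids $\rho$ and has mass at most $z_i$. Hence $B(\sigma,R_{i+1})\subset A(\delta_i,z_i)$, and therefore $\sigma\in A(R_{i+1},z_{i+1})$. By induction, if $\sigma\in A(R,z_0)$, then $\bm(B(\sigma,R_i))\le z_i$ for all $i$. The ball $B(\sigma,R-\sum_i\delta_i)$ then has mass zero, which is impossible.
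\end{proof}

In the other direction, a tall light subtree contains a light ball.

\begin{lemma}\label{peak}
Let $0\le u<w\le\zeta$ satisfy $H_u=H_w$ and $\max_{[u,w]}H\ge H_u+r$. Then $\mu(r)\le w-u$.
\end{lemma}

\begin{proof}
Let $t$ maximise $H$ on $[u,w]$. If $s\notin[u,w]$, then $b(s,t)\le H_u$, so $d(s,t)\ge H_t-b(s,t)\ge r$. Thus $\rp^{-1}(B(\rp(t),r))\subset[u,w]$.
\end{proof}

The assumptions of these two lemmas will be checked by the following first moment bounds.

\begin{lemma}\label{moment}
For all $r,h,y,L\in(0,\infty)$,
\begin{align}
\bN\big(\bm(A(r+h,y));\,\Gamma\le L\big)&\le L\,\bP(S^h_r\le y),\label{few}\\
\bN(\Gamma\ge r,\ \zeta\le y)&\ge\frac hy\,\bP(S_{r+h}\le y).\label{many}
\end{align}
\end{lemma}

\begin{proof}
For $j\in\cJ_t$ and $s\in(u_j,w_j)$, we have $d(s,t)\le a_j+\Gamma_j$. Thus, if $\rp(t)\in A(r+h,y)$ and $\Gamma\le L$, then
$$r\le H_t\le L\qquad\text{and}\qquad\sum_{j\in\cJ_t}\zeta_j\un_{\{a_j\le r,\ \Gamma_j<h\}}\le y.$$
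Applying (\ref{spine}) to the indicator function of these two conditions gives (\ref{few}). Next, by (\ref{total}) and (\ref{spine}),
$$y\,\bN(\Gamma\ge r,\ \zeta\le y)\ge\bN\Big(\int_0^\zeta\un_{\{H_t\ge r,\ \zeta\le y\}}\,dt\Big)=\int_r^\infty\bP(S_a\le y)\,da\ge h\,\bP(S_{r+h}\le y),$$
which is (\ref{many}).
\end{proof}

\section{Tail estimates.}\label{tails}

\subsection{Two rough bounds.}

For $n\ge1$, we set
$$r_n=ne^{-n}\qquad\text{and}\qquad y_n=ne^{-\beta n}.$$

\begin{lemma}\label{rough}
There are $c,C\in(0,\infty)$, depending only on $\gamma$, such that for all $n\ge1$,
$$\bP\big(S^{r_n}_{r_n}\le cy_n\big)\le e^{-(\beta+1)n}\qquad\text{and}\qquad\bP\big(S_{2r_n}\le Cy_n\big)\ge2^{-n}.$$
\end{lemma}

\begin{proof}
By (\ref{scale}) with $\eta=e^{-n}$, the two probabilities are $\bP(S^n_n\le cn)$ and $\bP(S_{2n}\le Cn)$.

The quantity $\bN(1-e^{-\lambda\zeta};\Gamma<1)$ is at least $\lambda^{1/\gamma}-\bN(\Gamma\ge1)$, so it tends to infinity with $\lambda$. By (\ref{laplace}), we can fix $\lambda$ such that $\bE[e^{-\lambda S^1_n}]\le e^{-(\beta+2)n}$ for all $n$. Take $c=1/\lambda$. Since $S^n_n\ge S^1_n$, Markov's inequality gives $\bP(S^n_n\le cn)\le e^{n}e^{-(\beta+2)n}$.

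Choose $C$ such that $\bP(S_2\le C)\ge1/2$. As $S_{2n}$ is a sum of $n$ independent copies of $S_2$, we get $\bP(S_{2n}\le Cn)\ge2^{-n}$.
\end{proof}

\subsection{The exact exponential rate.}\label{rate}

The next lemma is only needed for Theorem \ref{sharp}. For $\theta>0$, we set
$$\varphi_\theta(r)=(\gamma-1)\,\theta^{1-\beta}f_\gamma(r).$$

\begin{lemma}\label{fine}
Fix $\theta,\eps>0$. As $r\to0$,
$$\bP\big(S^{\eps r}_r\le\varphi_\theta(r)\big)\le r^{\theta+o(1)}\qquad\text{and}\qquad\bP\big(S_r\le\varphi_\theta(r)\big)\ge r^{\theta+o(1)}.$$
\end{lemma}

\begin{proof}
Put $x=\theta\log1/r$, so that $e^{-x}=r^\theta$ and $\varphi_\theta(r)=(\gamma-1)x\,(r/x)^\beta$. By (\ref{scale}), the two probabilities are $\bP(S_x^{\eps x}\le(\gamma-1)x)$ and $\bP(S_x\le(\gamma-1)x)$. As $x\to\infty$, we have $\bN(1-e^{-\zeta};\Gamma<\eps x)\to1$. So Markov's inequality and (\ref{laplace}) with $\lambda=1$ bound the first one by $e^{(\gamma-1)x-\gamma x+o(x)}=e^{-x+o(x)}$.

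For the second one, we use Cram\'er's change of measure. Under the probability measure $\bQ_x=e^{\gamma x-S_x}\cdot\bP$, the variable $S_x$ is distributed as the value at time $x$ of a subordinator with Laplace exponent $\gamma((1+\lambda)^{1/\beta}-1)$. This subordinator has mean $\gamma-1$ and a finite positive variance at time $1$. Now
$$\bP\big(S_x\le(\gamma-1)x\big)\ge e^{-x-\sqrt x}\;\bQ_x\big(-\sqrt x\le S_x-(\gamma-1)x\le0\big),$$
and the last factor has a positive limit by the central limit theorem.
\end{proof}

\section{Proofs.}\label{proofs}

\subsection{Proof of Theorem \ref{main}.}

Let $c$ and $C$ be given by Lemma \ref{rough}. Note that $y_{n+1}/y_n\to e^{-\beta}$, and that $r_{n+1}\le r_n/2$ for $n\ge3$.

\medskip
\noindent{\bf Lower Bound.}
By (\ref{few}) and Lemma \ref{rough}, for every integer $L\ge1$,
$$\bN\Big(\sum_{n\ge1}\frac{\bm(A(2r_n,cy_n))}{y_n}\,;\ \Gamma\le L\Big)\le L\sum_{n\ge1}e^{-n}<\infty.$$
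So $\bN$-a.e.\ the terms of the random series tend to $0$, and $\bm(A(2r_n,cy_n))\le cy_{n+1}$ for all large $n$. For large $n$, we may thus apply Lemma \ref{shrink} with $\delta_i=2r_{n+i}$ and $z_i=cy_{n+i}$. Since $\sum_i\delta_i\le4r_n$, it shows that every ball of radius $5r_n$ that avoids $\rho$ has mass greater than $cy_n$.

As soon as $5r_n\le\Gamma$, every ball $B(\sigma,15r_n)$ contains a ball $B(\sigma',5r_n)$ that avoids $\rho$: take $\sigma'=\sigma$ if $d(\rho,\sigma)\ge5r_n$, and otherwise take any $\sigma'$ with $d(\rho,\sigma')=5r_n$. Hence
\begin{equation}\label{low}
\text{$\bN$-a.e., for all large $n$,}\qquad\mu(15r_n)\ge cy_n.
\end{equation}

\noindent{\bf Upper Bound.}
By (\ref{many}), by Lemma \ref{rough} and because $\beta\ge2$,
$$q_n:=\bN(\Gamma\ge r_n,\ \zeta\le Cy_n)\ge\frac{r_n}{Cy_n}\,2^{-n}\ge\frac1C\Big(\frac e2\Big)^n.$$
Fix $a>0$. Given $U$, the probability that $\cN^*_a$ has no atom with $\Gamma^*_j\ge r_n$ and $\zeta^*_j\le Cy_n$ equals $\exp(-U_aq_n)$. This is summable in $n$, since $U_a>0$. By Borel--Cantelli, a.s.\ $\cN^*_a$ has such an atom for every large $n$. By (\ref{spine}), $\bN$-a.e.\ the same is true of $\cN_t$ for almost every $t\in(0,\zeta)$, and thus for at least one $t$. Lemma \ref{peak}, applied to the corresponding intervals $[u_j,w_j]$, yields
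\begin{equation}\label{up}
\text{$\bN$-a.e., for all large $n$,}\qquad\mu(r_n)\le Cy_n.
\end{equation}

The functions $\mu$ and $f_\gamma$ are nondecreasing, and $f_\gamma(\eta r_n)\sim\eta^\beta y_n$ for each fixed $\eta>0$. We use (\ref{low}) for $r\in[15r_n,15r_{n-1}]$ and (\ref{up}) for $r\in[r_{n+1},r_n]$. This proves Theorem \ref{main}, with $k_\gamma=c\,(15e)^{-\beta}$ and $K_\gamma=Ce^\beta$.\hfill$\blacksquare$

\subsection{Proof of Theorem \ref{sharp}.}\label{sharpsec}

We have to show that $\mu(r)\sim\varphi_\beta(r)$. Fix $\eps,\varrho\in(0,1)$. Limits in the parameters are taken along sequences.

\medskip
\noindent{\bf Balls centred at the root.}
We first check that
\begin{equation}\label{root}
\text{$\bN$-a.e.}\qquad\lim_{r\to0}\bm(B(\rho,r))/f_\gamma(r)=\infty.
\end{equation}
For every $t\in(0,\zeta)$, we have $\bm(B(\rho,2r))\ge\sum_{j\in\cJ_t}\zeta_j\un_{\{a_j>H_t-r,\ \Gamma_j<r\}}$. When $(H_t,\cN_t)$ is replaced by $(a,\cN^*_a)$ with $a\ge r$, this sum becomes $S^r_a-S^r_{a-r}$, which is distributed as $S^r_r$. Let $\theta>0$. Lemma \ref{fine}, Borel--Cantelli and (\ref{spine}) show that $\bN$-a.e.\ $\bm(B(\rho,2^{1-n}))>\varphi_\theta(2^{-n})$ for all large $n$. Letting $\theta\to0$ and using monotonicity in $r$, we get (\ref{root}).

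\medskip
\noindent{\bf Lower Bound.}
Let $\theta>\beta$, and choose an integer $k\ge1$ such that $(1+\eps)/(1-\varrho^k)<1+2\eps$. By (\ref{few}) and Lemma \ref{fine}, for each $L$,
$$\frac1{\varphi_\theta(r)}\,\bN\Big(\bm\big(A((1+\eps)r,\varphi_\theta(r))\big);\,\Gamma\le L\Big)\le r^{\theta-\beta+o(1)},$$
which is summable along $r=\varrho^n$. Hence $\bN$-a.e.\ $\bm(A((1+\eps)\varrho^n,\varphi_\theta(\varrho^n)))\le\varphi_\theta(\varrho^{n+k})$ for all large $n$. Lemma \ref{shrink}, with $\delta_i=(1+\eps)\varrho^{n+ki}$ and $z_i=\varphi_\theta(\varrho^{n+ki})$, then shows that $A((1+2\eps)\varrho^n,\varphi_\theta(\varrho^n))$ is empty for all large $n$.

Consider a ball $B(\sigma,(1+3\eps)\varrho^n)$ with $n$ large. If $d(\rho,\sigma)\ge(1+2\eps)\varrho^n$, its mass exceeds $\varphi_\theta(\varrho^n)$ by what precedes. Otherwise it contains $B(\rho,\eps\varrho^n)$, and the same bound follows from (\ref{root}). By monotonicity, $\bN$-a.e.
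$$\liminf_{r\to0}\frac{\mu(r)}{\varphi_\theta(r)}\ge\Big(\frac{\varrho}{1+3\eps}\Big)^\beta.$$
We now let $\eps\to0$, $\varrho\to1$ and $\theta\downarrow\beta$.

\medskip
\noindent{\bf Upper Bound.}
Here we look for light subtrees along the whole path $H$, and not only along one spine. We work under $\bP$ and cut time into blocks, as in the classical proof of L\'evy's modulus of continuity (see also Section 3 of \cite{Cr}). We quote one more fact, Lemma 1.4.5 in \cite{DuLG}: for fixed $s\ge0$, the process
$$H^{(s)}_t=H_{s+t}-\min_{[s,s+t]}H,\qquad t\ge0,$$
is the height process of $(X_{s+t}-X_s)_{t\ge0}$. Since $H$ is adapted to $X$, for any $l>0$ the paths $(H^{(il)}_t)_{0\le t\le l}$, $i\ge0$, are independent copies of $(H_t)_{0\le t\le l}$.

Let $0<\theta<\beta$. Say that an excursion is \emph{$r$-thin} if its height is at least $(1-\eps)r$ and its lifetime is at most $\varphi_\theta(r)$. By (\ref{many}) and Lemma \ref{fine}, the $r$-thin excursions have $\bN$-measure at least
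$$\frac{\eps r}{\varphi_\theta(r)}\,\bP\big(S_r\le\varphi_\theta(r)\big)\ge r^{1-\beta+\theta+o(1)}.$$
By (\ref{basic}), $\bN(\Gamma\ge(1-\eps)r)$ is a constant multiple of $r^{1-\beta}$. So, under $\bP$, the first excursion of $H$ with height at least $(1-\eps)r$ is $r$-thin with probability at least $r^{\theta+o(1)}$. This excursion is independent of its starting time. By scaling, the latter is distributed as $r^\beta G$, where $G$ is a finite random variable that does not depend on $r$. Fix $D>1$ such that $\bP(G\le D-1)>0$, and put $l=Dr^\beta$. Since $\varphi_\theta(r)\le r^\beta$ for small $r$, the probability $p_r$ that $H$ completes an $r$-thin excursion by time $l$ is at least $r^{\theta+o(1)}$.

Let $J\subset[0,\infty)$ be an interval with rational endpoints and length $|J|>0$. It contains at least $|J|/l-2$ blocks $[il,(i+1)l]$. The probability that none of the corresponding paths $(H^{(il)}_t)_{0\le t\le l}$ completes an $r$-thin excursion is at most
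$$(1-p_r)^{|J|/l-2}\le\exp\big(-r^{\theta-\beta+o(1)}\big),$$
which is summable along $r=\varrho^n$. During an excursion of $H^{(s)}$, the minimum that is subtracted from $H$ stays constant. Hence, $\bP$-a.s., for every such $J$ and all large $n$, there are $u<w$ in $J$ with
$$H_u=H_w,\qquad\max_{[u,w]}H\ge H_u+(1-\eps)\varrho^n\qquad\text{and}\qquad w-u\le\varphi_\theta(\varrho^n).$$
Each excursion interval of $H$ contains such an interval $J$. By Lemma \ref{peak}, $\bP$-a.s.\ the tree coded by each excursion of $H$ satisfies $\mu((1-\eps)\varrho^n)\le\varphi_\theta(\varrho^n)$ for all large $n$. This property therefore holds $\bN$-a.e., and by monotonicity
$$\limsup_{r\to0}\frac{\mu(r)}{\varphi_\theta(r)}\le\big((1-\eps)\varrho\big)^{-\beta}.$$
Letting $\eps\to0$, $\varrho\to1$ and $\theta\uparrow\beta$ ends the proof of Theorem \ref{sharp}.\hfill$\blacksquare$

\end{document}
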